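\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}^3}
\newcommand{\Gg}{\mathfrak{G}}
\newcommand{\Mg}{\mathfrak{M}}
\newcommand{\sg}{\mathfrak{s}}
\newcommand{\mg}{\mathfrak{m}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{An elementary construction of the moduli space of singly periodic
maximal graphs with isolated singularities in $\LL$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Fern\'andez, L\'opez and Souam: the
normalized singly periodic maximal graphs in $\LL$ with $n+1$ singularities
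per period form a real analytic manifold of dimension $3n+4$, whose topology
is that of locally uniform convergence. The proof uses only textbook facts on
harmonic functions and elliptic equations. It also identifies the range of
the global coordinates.
\end{abstract}

\section{Introduction}

A spacelike surface in the Lorentz--Minkowski space
$\LL=(\R^3,dx_1^2+dx_2^2-dx_3^2)$ is called maximal when its mean curvature
vanishes. By Calabi's theorem \cite{Cal}, an entire maximal graph is a plane.
Many more graphs appear once isolated singularities are allowed. Near such a
point the graph is asymptotic to half of a light cone \cite{Kob,Eck}, and the
singularity is called \emph{conelike}.

Fern\'andez, L\'opez and Souam described the moduli space of entire maximal
graphs with finitely many singularities in \cite{FLS1}. In \cite{FLS2} they
did the same for singly periodic ones, relying on the structure theory of
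\cite{FL}. Explicit periodic examples can be found in \cite{FL} and in recent
work of Connor and Fujimori \cite{CF}. After an isometry and a homothety, the
period is $(1,0,0)$, the quotient surface is a graph over the cylinder
$\{x_3=0\}\subset\LL/\langle(1,0,0)\rangle$, and its end $x_2\to+\infty$ is
horizontal. The main result of \cite{FLS2}, which we prove again here, is the
following.

\begin{quote}\em
Let $\Gg_n$ be the space of such graphs with $n+1\ge2$ conelike
singularities, and let $\Mg_n$ be the space of these graphs with an ordering
of the singularities. The singular points and the normal at the second end
are global coordinates on $\Mg_n$, which make it a real analytic manifold of
dimension $3n+4$. Forgetting the ordering is an analytic covering
$\Mg_n\to\Gg_n$ with $(n+1)!$ sheets, and the topology of $\Gg_n$ is that of
uniform convergence on compact subsets of the cylinder.
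\end{quote}

The difficulty is to show that the coordinates fill an open set. In
\cite{FLS2} this is done by parametrizing the Weierstrass data, by means of
circular domains, Jacobian varieties and a spinorial bundle, and then
applying invariance of domain. We shall instead pass a unique maximal graph
through any $n+1$ spacelike separated points. One of these points fails to be
singular exactly when it lies on the graph determined by the other $n$, and
this is a closed condition.

Prescribing the singular points is not a new idea. Klyachin \cite{Kly} did it
for entire graphs with compact singular set. The closest earlier work is that
of Alarc\'on and Souam \cite{AS}, who proved the analogous moduli theorem
over a compact manifold. We follow their scheme of solving Dirichlet problems
outside shrinking discs. Their proof rests on Gerhardt's existence theorem
\cite{Ger} and Bartnik's regularity theory \cite{Bar}, whose flat
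counterparts are due to Bartnik and Simon \cite{BS}.

The simplification offered here is that none of this theory is needed either.
In Lewy's isothermal coordinates, a sequence of maximal graphs is a normal
family of harmonic maps, and the minimum principle for a single harmonic
function shows that the limit is regular or contains a light segment
(Lemma~\ref{lem:limit}). This one lemma controls the ends, the existence
proof, the dependence on the data and the topology. We use no Weierstrass
data and no interior gradient estimate, and we quote no result about maximal
surfaces. Most of the individual devices are classical, and are credited
where they occur.

Section~\ref{sec:prelim} treats singularities, limits, ends and uniqueness.
Section~\ref{sec:space} constructs the graphs and proves the theorem.

\section{Preliminaries}\label{sec:prelim}

We write $\langle\,,\rangle$ for the Lorentzian product, $x\cdot y$ and $|x|$
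for the Euclidean product and norm of $\R^2$, and $B_R(p)$ for open discs.
Let $C=\R^2/\mathbb Z(1,0)$ be the flat cylinder, with distance $d$, so that
$\LL/\langle(1,0,0)\rangle=C\times\R$. Functions on $C$ are also regarded as
periodic functions on $\R^2$.

A function $u$ on an open set is \emph{maximal} if it is smooth, $|Du|<1$ and
\[
\Div A(Du)=0,\qquad A(\xi)=\frac{\xi}{\sqrt{1-|\xi|^2}} .
\]
This says that its graph is a maximal surface. The field $A$ is the gradient
of $-\sqrt{1-|\xi|^2}$, whose Hessian is at least $I$. Hence
\begin{equation}\label{eq:mono}
(A(\xi)-A(\eta))\cdot(\xi-\eta)\ge|\xi-\eta|^2 .
\end{equation}

Besides basic properties of harmonic functions and of the Sobolev space
$H^1$, we use three textbook theorems.
\begin{itemize}
\item[(H)] \emph{Hopf's maximum principle} \cite[Theorem 3.5]{GT}. A solution
of a locally uniformly elliptic equation $\sum a_{ij}\partial_{ij}w=0$ on a
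connected open set is constant if it attains its maximum or minimum. This
applies to a maximal function minus an affine one.
\item[(R)] \emph{Interior regularity} \cite[Chapter 3]{FR}. If
$F\in C^\infty(\R^2)$ and $I\le D^2F\le\Lambda I$ for a constant $\Lambda$,
then local $H^1$ minimizers of $\int F(Du)$ are smooth.
\item[(U)] \emph{Uniformization of annuli} \cite[IV.6]{FK}. A Riemann surface
homeomorphic to an annulus is conformal to $\{\rho<|z|<\rho'\}$ for some
$0\le\rho<\rho'\le\infty$.
\end{itemize}

A map $X$ from a plane domain to $\LL$ is \emph{conformal} if
$\langle\partial_iX,\partial_jX\rangle=\lambda\delta_{ij}$ for some function
$\lambda$. Every plane of $\LL$ contains a nonzero horizontal vector. So at
each point either $\lambda>0$ and $X$ is a spacelike immersion, or
$\lambda=0$ and the image of $dX$ lies in a lightlike line.

\subsection{Local structure of maximal graphs}

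Let $u$ be smooth with $|Du|<1$, and put
\[
W=\sqrt{1-|Du|^2},\qquad G=\frac{I-Du\otimes Du}{W},\qquad
G^{-1}=WI+\frac{Du\otimes Du}{W}.
\]
The symmetric matrix $G$ has eigenvalues $W$ and $1/W$. The metric of the
graph is $WG$, and its Laplacian is $W^{-1}\Div(G^{-1}D\,\cdot\,)$. Since
$G^{-1}Du=A(Du)$, the function $u$ is maximal if and only if it is harmonic
for this metric. In that case $x_1$ and $x_2$ are harmonic too, because the
$i$-th row of $G^{-1}$ has divergence
\begin{equation}\label{eq:rows}
\partial_iW+\frac{Du\cdot D\partial_iu}{W}+\partial_iu\,\Div A(Du)=0 .
\end{equation}

The next lemma is Lewy's transformation, familiar from Nitsche's proof of
Bernstein's theorem. See \cite[\S5]{Oss}, and \cite{MWY} for spacelike
graphs.

\begin{lemma}[Lewy's coordinates]\label{lem:lewy}
Let $u$ be maximal near $\overline{B_R(p)}\subset\R^2$. There is a map
$f:B_R(0)\to B_R(p)$ with $f(0)=p$ such that $Df$ is symmetric, positive
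definite and of trace one, and $X=(f,u\circ f)$ is conformal and harmonic.
\end{lemma}

\begin{proof}
As $\det G=1$, equation \eqref{eq:rows} says that the rows of $G$ are curl
free. So there is a map $\zeta:\overline{B_R(p)}\to\R^2$ with $D\zeta=I+G$
and $\zeta(p)=0$. Since $G>0$, we have
$(\zeta(x)-\zeta(y))\cdot(x-y)\ge|x-y|^2$. Thus $\zeta$ is a diffeomorphism
onto its image and $|\zeta|\ge R$ on $\partial B_R(p)$, so the image contains
$B_R(0)$. Let $f=\zeta^{-1}$ there. Then $Df=(I+G)^{-1}$ has eigenvalues
$1/(1+W)$ and $W/(1+W)$, and the metric becomes
$WG(I+G)^{-2}=W^2(1+W)^{-2}I$. Hence $X$ is conformal, and so its components
are harmonic in the usual sense.
\end{proof}

Let $u$ be continuous near $p$ and maximal in a punctured neighborhood of
$p$. We call $p$ \emph{singular} if $u$ is not maximal in a full neighborhood.
The following lemma serves only to show that these are the conelike
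singularities of \cite{FLS2}. It is known \cite{Kob,Eck,FLS1}, and the proof
is a variant of the reflection argument in \cite{FLS1}.

\begin{lemma}[singular points are conelike]\label{lem:cone}
If $p$ is singular, then it corresponds conformally to a boundary circle,
along which the induced metric tends to zero. Moreover $|Du(x)|\to1$, and
$(u(x)-u(p))/|x-p|$ tends to $1$ or to $-1$, as $x\to p$.
\end{lemma}

\begin{proof}
Assume $p=0$ and $u(0)=0$, and work in a small disc about $0$. For a unit
vector $e$, the function $w_e=x\cdot e-u$ is strictly increasing in the
direction $e$, so its zero set projects injectively to a line. Therefore
\begin{center}
$(*)$\quad $\{w_e=0\}$ does not contain three arcs from $0$ that are
otherwise disjoint.
\end{center}
By (U), the punctured graph has a conformal harmonic parametrization $X$ on
$\{\rho<|z|<\rho'\}$, with $X\to0$ as $|z|\to\rho$. It extends harmonically
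across $|z|=\rho$, by removal of the singularity if $\rho=0$ and by
reflection if $\rho>0$. So does $w_e=\langle X,(e,1)\rangle$. Recall that at
a zero of $w_e$ where $\partial_zw_e$ vanishes to order $k$, the zero set
consists of $2k+2$ arcs meeting at equal angles.

Suppose $\rho=0$. If $\lambda(0)>0$, then $u$ is maximal near $0$, which is
excluded. If $\lambda(0)=0$, then $dX_0$ takes values in some line $\R(e,1)$.
So $dw_e(0)=0$, contradicting $(*)$.

Hence $\rho>0$. On the circle $|z|=\rho$ we have $X=0$, so $\lambda=0$, and
the radial derivative $Y=\partial_rX$ satisfies $\langle Y,Y\rangle=0$. As
$X$ is not constant, $Y$ is a nonzero multiple of some $(e,1)$ at some point
$z_1$ of the circle. Along the circle
$2z\,\partial_zw_e=\rho\langle Y,(e,1)\rangle$. This vanishes at least twice
at $z_1$, because $\langle Y,Y\rangle=\langle Y',Y\rangle=0$. So two zero
arcs of $w_e$ enter the annulus at $z_1$. A zero of $Y$ would supply a third,
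contradicting $(*)$. Thus $Y$ is lightlike and nowhere zero. The expansion
$X=(|z|-\rho)Y+O((|z|-\rho)^2)$ now gives $u/|x|\to\pm1$, and
$|Du|\ge|\partial_ru|/|\partial_rx|\to1$.
\end{proof}

\subsection{Limits of maximal graphs}

That maximal graphs degenerate only along light segments was discovered by
Bartnik and Simon \cite{BS}. Mazet's lines of divergence \cite{Maz1,Maz2} are
the dual phenomenon for minimal graphs. Lemma~\ref{lem:lewy} gives a direct
proof.

\begin{lemma}\label{lem:limit}
Let $u_k$ be maximal near $\overline{B_R(p)}$ and converge uniformly on this
disc to $u$. Then one of the following holds:
\begin{itemize}
\item[(a)] $u$ is maximal near $p$, and $Du_k(p)\to Du(p)$ along a
subsequence;
\item[(b)] there is a unit vector $e$ such that $u(p+te)=u(p)+t$ for $|t|<R$.
\end{itemize}
\end{lemma}

\begin{proof}
The harmonic maps $X_k=(f_k,u_k\circ f_k)$ of Lemma~\ref{lem:lewy} are
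uniformly bounded on $B_R(0)$. A subsequence converges locally, with all
derivatives, to a conformal harmonic map $X=(f,u\circ f)$. The matrix $Df$ is
symmetric, positive semidefinite and of trace one.

If $Df(0)$ is invertible, then near $0$ the map $X$ is a spacelike conformal
harmonic parametrization of the graph of $u$. So $u$ is maximal near $p$, and
the chain rule gives the rest of (a).

Otherwise, take an orthonormal basis $e,\nu$ with $Df(0)\nu=0$. The harmonic
function $\nu\cdot Df\,\nu\ge0$ vanishes at $0$, hence everywhere. It follows
that $Df=e\otimes e$, that is, $f(\zeta)=p+(\zeta\cdot e)e$. Then
$\partial_\nu X=0$, and by conformality $\partial_eX$ is lightlike. This
means that $\frac{d}{dt}u(p+te)=\pm1$, which is (b) for $e$ or $-e$.
\end{proof}

\begin{corollary}\label{cor:limit}
Let $u:\R^2\to\R$ be $1$-Lipschitz and let $P\subset\R^2$. Suppose that
\begin{itemize}
\item near each point outside $P$, $u$ is a uniform limit of maximal
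functions;
\item $|u(p)-u(q)|<|p-q|$ for all distinct $p,q\in P$;
\item $u-\ell$ is bounded for some function $\ell$ with Lipschitz constant
less than $1$.
\end{itemize}
Then alternative {\rm(a)} holds at every point outside $P$.
\end{corollary}

\begin{proof}
Suppose (b) holds at some point. Prolong the segment as far as $u$ keeps
slope $1$ along it. By the third hypothesis it stays bounded, and by the
second one it has an endpoint $q\notin P$. Replacing $(u,e)$ by $(-u,-e)$ if
necessary, we have $u(q)-u(q-te)=t$ for small $t>0$. So (a) fails at $q$, and
(b) holds there with some $e'$. Then
\[
2t=u(q+te')-u(q-te)\le t\,|e+e'| ,
\]
which forces $e'=e$. The segment thus continues beyond $q$, a contradiction.
\end{proof}

\subsection{Ends and uniqueness of periodic graphs}

The flatness of the ends is proved in \cite{FL} through the Weierstrass
representation. Here it follows from the corollary.

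\begin{lemma}[ends]\label{lem:end}
Let $u$ be maximal near $\{x_2\ge T\}\subset C$. There are a \emph{slope}
$c\in(-1,1)$ and a \emph{height} $b\in\R$ such that $u-cx_2\to b$ and
$Du\to(0,c)$ uniformly as $x_2\to+\infty$.
\end{lemma}

\begin{proof}
Let $M(t)$ and $m(t)$ be the maximum and minimum of $u$ on $\{x_2=t\}$.
Comparison with affine functions of $x_2$, by (H), shows that $M$ is convex
and $m$ is concave. Since $0\le M-m\le1$, they have the same asymptotic slope
$c$. Since $|Du|<1$,
\[
-1<M(T+1)-M(T)\le c\le m(T+1)-m(T)<1 .
\]
Also $M(t)-ct$ is nonincreasing and $m(t)-ct$ is nondecreasing. So $u-cx_2$
is bounded, and $M(t)-ct$ has a limit $b$.

Take any points $y_k=(s_k,t_k)$ with $t_k\to\infty$. A subsequence of the
functions $u(\cdot+y_k)-ct_k$ converges locally uniformly on $C$ to a
$1$-Lipschitz function $v$. The difference $v-cx_2$ is bounded, and has
maximum $b$ on every circle $\{x_2=t\}$. By Corollary~\ref{cor:limit} with
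$P=\emptyset$, $v$ is maximal, and by (H), $v=cx_2+b$. Hence
$u(y_k)-ct_k\to b$ and $Du(y_k)\to(0,c)$ along a subsequence. As the $y_k$
were arbitrary, the lemma follows.
\end{proof}

Now let $u:C\to\R$ be continuous, and maximal outside a finite set. The lemma
and its mirror image show that both ends of the graph are asymptotic to flat
spacelike half cylinders. In particular the graph is complete. Integration
along segments gives
\begin{equation}\label{eq:strict}
|u(x)-u(y)|<d(x,y)\qquad\text{for }x\ne y .
\end{equation}
Uniqueness follows from a standard integration by parts (compare
\cite{Maz2}).

\begin{theorem}[uniqueness]\label{th:unique}
Let $u,v:C\to\R$ be continuous, and maximal outside a finite set
$P\neq\emptyset$. If they agree on $P$ and have the same slope at each end,
then $u=v$.
\end{theorem}

\begin{proof}
For $\varepsilon>0$, the function $\varphi=(u-v-\varepsilon)^+$ is Lipschitz
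and vanishes near $P$. The field $Z=A(Du)-A(Dv)$ is divergence free outside
$P$. By Lemma~\ref{lem:end}, $\varphi$ is bounded and $Z\to0$ at both ends.
So \eqref{eq:mono} and the divergence theorem give, as $t\to\infty$,
\[
\int_{|x_2|<t}|D\varphi|^2\le\int_{|x_2|<t}Z\cdot D\varphi
\le\int_{|x_2|=t}\varphi\,|Z|\longrightarrow0 .
\]
Thus $\varphi$ is constant, hence zero. So $u\le v$, and by symmetry $u=v$.
\end{proof}

\section{The space of singly periodic maximal graphs}\label{sec:space}

For $n\ge1$, let $\Gg_n$ be the set of graphs of continuous functions
$u:C\to\R$ that are maximal except at exactly $n+1$ singular points, and have
slope $0$ as $x_2\to+\infty$. As in \cite{FLS2}, the height of this end is
left free; see Remark~\ref{rem:height}. The slope $c$ of the second end is
characterized by the boundedness of $u-\ell_c$, where
\[
\ell_c(x)=c\min\{x_2,0\}.
\]
The limit normal at that end is $-(0,c,1)/\sqrt{1-c^2}$. In \cite{FLS2} it is
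recorded by its stereographic coordinate $\gamma$. The relation
$c=\pm2\gamma/(1+\gamma^2)$, with a sign fixed by convention, is an analytic
diffeomorphism of $(-1,1)$, so we may use $c$ instead.

A \emph{mark} on $S\in\Gg_n$ is an ordering $\mg=(q_0,\dots,q_n)$ of its
singular points $q_j=(p_j,h_j)\in C\times\R$. Let $\Mg_n$ be the set of
marked graphs, and put
\[
\sg_1(S,\mg)=S,\qquad
\sg_2(S,\mg)=(\mg,c)\in(C\times\R)^{n+1}\times(-1,1).
\]

\begin{quote}
{\bf Main Theorem.} {\em The map $\sg_2$ is injective, and its image is open
and nonempty. It thus gives global analytic coordinates on $\Mg_n$, which has
dimension $3n+4$. The permutations of the mark act freely and properly
discontinuously, and $\Gg_n$ has a unique analytic structure for which
$\sg_1$ is an analytic covering with $(n+1)!$ sheets. The resulting topology
of $\Gg_n$ is that of uniform convergence on compact subsets of $C$.}
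\end{quote}

We first solve a Dirichlet problem with locally constant data. We then shrink
its holes to points, and finally decide which of these points are singular.

\subsection{A Dirichlet problem}

The next proof combines catenoid barriers, as in \cite{BS}, with the
translation argument of the Hilbert--Haar theory \cite[Chapter 1]{Giu}.

\begin{lemma}\label{lem:dirichlet}
Let $K_1,\dots,K_N\subset C$ be pairwise disjoint. Suppose that two of them
are the half cylinders $\{x_2\ge k\}$ and $\{x_2\le-k\}$, and that the others
are closed discs of radius $r<1/2$. Let $t_1,\dots,t_N\in\R$ satisfy
$|t_i-t_j|<d(K_i,K_j)$ for $i\ne j$. Then there is a $1$-Lipschitz function
$u:C\to\R$ that equals $t_i$ on $K_i$ and is maximal outside $K=\bigcup K_i$.
\end{lemma}

\begin{proof}
Consider the catenoid profile
\[
\kappa(t)=\int_r^{\max\{r,t\}}\frac{s\,d\tau}{\sqrt{s^2+\tau^2}},
\]
which tends to $(t-r)^+$ as $s\to\infty$. Fix $s>0$ so large that
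$\kappa(r+d(K_i,K_j))\ge|t_i-t_j|$ for all $i,j$. The Lipschitz constant of
$\kappa$ is $\theta=s/\sqrt{s^2+r^2}<1$.

Take a smooth convex function $g$ on $[0,\infty)$ that equals
$-\sqrt{1-\tau}$ for $\tau\le\theta^2$ and is affine for large $\tau$. Then
$F(\xi)=g(|\xi|^2)$ satisfies $I\le D^2F\le\Lambda I$ for some $\Lambda$. So
$\tilde A=DF$ satisfies \eqref{eq:mono}, and $\tilde A(\xi)=A(\xi)$ for
$|\xi|\le\theta$. By the direct method, $\int_{C\setminus K}F(Du)$ has a
minimizer $u$ among the functions in $H^1_{\rm loc}(C)$ equal to $t_i$ on
each $K_i$. It is smooth outside $K$ by (R), and
\begin{equation}\label{eq:weak}
\int_C\tilde A(Du)\cdot D\varphi=0
\qquad\text{for all $\varphi\in H^1(C)$ vanishing on $K$.}
\end{equation}
It suffices to prove that $u$ is $\theta$-Lipschitz, since then
$\tilde A(Du)=A(Du)$.

Given $y\in K_i$, choose $z$ with $y\in\overline{B_r(z)}\subset K_i$, and put
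$\beta=t_i+\kappa(d(\cdot,z))$. By the choice of $s$, the function
$\varphi=(u-\beta)^+$ vanishes on $K$. In the fundamental strip
$|x_1-z_1|\le1/2$, outside the disc, we have
$\tilde A(D\beta)=s(x-z)/|x-z|^2$. This field is divergence free and points
outwards along both sides of the strip. Hence
$\int_C\tilde A(D\beta)\cdot D\varphi\ge0$, and \eqref{eq:mono} and
\eqref{eq:weak} give
\[
\int_C|D\varphi|^2\le
\int_C\big(\tilde A(Du)-\tilde A(D\beta)\big)\cdot D\varphi\le0 .
\]
So $u\le\beta\le u(y)+\theta\,d(\cdot,y)$. The same argument applies to $-u$,
and therefore
\[
|u(x)-u(y)|\le\theta\,d(x,y)\qquad\text{for }x\in C,\ y\in K .
\]

Now fix $v\in\R^2$ and let $\varphi=(u(\cdot+v)-u-\theta|v|)^+$. By the last
inequality, $\varphi$ vanishes on $K$ and on $K-v$. So it is a test function
both in \eqref{eq:weak} and in the translated equation for $u(\cdot+v)$.
Subtracting the two and using \eqref{eq:mono}, we get
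$\int_C|D\varphi|^2\le0$. Thus $\varphi=0$ for every $v$, as required.
\end{proof}

\subsection{Graphs through prescribed points}

For $n\ge0$, let $\A_n$ be the set of all
$a=(q_0,\dots,q_n,c)\in(C\times\R)^{n+1}\times(-1,1)$, with $q_j=(p_j,h_j)$,
such that
\[
|h_i-h_j|<d(p_i,p_j)\qquad\text{for } i\ne j .
\]
This set is open and nonempty.

\begin{proposition}\label{pro:exist}
For each $a\in\A_n$ there is a unique continuous function $u_a:C\to\R$,
maximal outside $\{p_0,\dots,p_n\}$, such that $u_a(p_j)=h_j$ for all $j$ and
$u_a-\ell_c$ is bounded. If all the $p_j$ lie in $\{|x_2|<T\}$, then
\begin{equation}\label{eq:bound}
|u_a-\ell_c|\le|h_0|+3T+1 .
\end{equation}
If $a_k\to a$ in $\A_n$, then $u_{a_k}\to u_a$ uniformly on compact sets.
\end{proposition}

\begin{proof}
Uniqueness is Theorem~\ref{th:unique}. For existence, prescribe the value
$h_j$ on $\overline{B_{1/k}(p_j)}$, the value $0$ on $\{x_2\ge k\}$ and the
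value $-ck$ on $\{x_2\le-k\}$. Since $a\in\A_n$, Lemma~\ref{lem:dirichlet}
applies for large $k$ and gives a $1$-Lipschitz function $u_k$. As
$u_k(p_0)=h_0$, it satisfies the bound \eqref{eq:bound} on $\{|x_2|\le T\}$.
As $u_k=\ell_c$ on $\{|x_2|=k\}$, (H) extends this bound to
$\{|x_2|\le k\}$. A subsequence converges locally uniformly to a
$1$-Lipschitz function $u_a$ that satisfies \eqref{eq:bound} and
$u_a(p_j)=h_j$. Corollary~\ref{cor:limit}, with $P$ the set of all lifts of
the $p_j$, shows that $u_a$ is maximal outside these points.

Let $a_k\to a$. The functions $u_{a_k}$ are $1$-Lipschitz and satisfy
\eqref{eq:bound} with a common constant. So every subsequence has a further
subsequence that converges locally uniformly. Any such limit $u$ has
$u(p_j)=h_j$ and $u-\ell_c$ bounded. It is maximal outside the $p_j$ by
Corollary~\ref{cor:limit}, and so $u=u_a$.
\end{proof}

\subsection{Proof of the Main Theorem}

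Let $n\ge1$. For $a\in\A_n$, let $a^j\in\A_{n-1}$ be obtained by deleting
$q_j$.

\begin{theorem}\label{th:image}
The map $\sg_2$ is a bijection from $\Mg_n$ onto
\[
\mathcal U_n=\{a\in\A_n\;:\;h_j\ne u_{a^j}(p_j)\ \text{ for }j=0,\dots,n\},
\]
and $\mathcal U_n$ is open and dense in $\A_n$.
\end{theorem}

\begin{proof}
If $\sg_2(S,\mg)=a$, then $a\in\A_n$ by \eqref{eq:strict}, and $S$ is the
graph of $u_a$ by uniqueness. So $\sg_2$ is injective, and its image consists
of those $a\in\A_n$ for which every $p_j$ is a singular point of $u_a$.

If $u_a$ is maximal near $p_j$, then uniqueness for the data $a^j$ gives
$u_a=u_{a^j}$, so $h_j=u_{a^j}(p_j)$. Conversely, if $h_j=u_{a^j}(p_j)$, then
uniqueness for the data $a$ gives $u_a=u_{a^j}$, which is maximal near $p_j$.
Hence the image is $\mathcal U_n$.

The number $u_{a^j}(p_j)$ is continuous in $a$ by
Proposition~\ref{pro:exist}, and it does not depend on $h_j$. So each of the
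$n+1$ excluded sets is closed and has empty interior in $\A_n$.
\end{proof}

Give $\Mg_n$ the analytic structure of $\mathcal U_n$, which has dimension
$3(n+1)+1=3n+4$. In these coordinates the symmetric group acts by permuting
the distinct points $q_0,\dots,q_n$. The action is analytic and free, and it
is properly discontinuous because the group is finite. Its orbits are the
fibers of $\sg_1$. So $\Gg_n$ has a unique analytic structure for which
$\sg_1$ is an analytic covering, and there are $(n+1)!$ sheets.

It remains to identify the topology of $\Gg_n$. Both topologies in question
are metrizable, so the next result completes the proof of the Main Theorem.

\begin{theorem}
Let $S_k,S\in\Gg_n$ be the graphs of $u_k$ and $u$. Then $S_k\to S$ in the
manifold $\Gg_n$ if and only if $u_k\to u$ uniformly on compact subsets of
$C$.
\end{theorem}

\begin{proof}
Write $u=u_a$ with $a\in\mathcal U_n$. If $S_k\to S$, we can choose marks
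whose coordinates $a_k$ tend to $a$, and Proposition~\ref{pro:exist} gives
$u_k\to u$.

Conversely, let $u_k\to u$. At $p_j$, alternative (a) of
Lemma~\ref{lem:limit} fails because $p_j$ is singular, and (b) fails by
\eqref{eq:strict}. So every closed disc about $p_j$ contains a singular point
of $u_k$ for all large $k$. Since $u_k$ has exactly $n+1$ singular points, we
can order them so that $p_j^k\to p_j$. Then also $u_k(p_j^k)\to h_j$. Let
$c_k$ be the slope of the second end of $S_k$. By \eqref{eq:bound}, the
functions $u_k-\ell_{c_k}$ are uniformly bounded. So $u-\ell_{c'}$ is bounded
for every limit point $c'\in[-1,1]$ of the $c_k$, which forces $c'=c$. Thus
the coordinates converge to $a$, and $S_k\to S$.
\end{proof}

\begin{remark}\label{rem:height}
In \cite{FLS2} the first end is said to be asymptotic to
$\{x_3=0,\,x_2\ge0\}$. This must be read up to vertical translation, since
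the identification of $\Mg_n$ given there leaves the point $q_0$ free. The
stricter normalization is also covered by our argument. By the proof of
Lemma~\ref{lem:end}, the height $b(a)$ of the first end lies between the
extreme values of $u_a$ on any circle $\{x_2=t\}$ beyond the singular points,
and both values tend to $b(a)$ as $t\to\infty$. So $b$ is continuous, by
Proposition~\ref{pro:exist}. Vertical translation therefore identifies the
subspace $\{b=0\}$ homeomorphically with $\mathcal U_n\cap\{h_0=0\}$, a
manifold of dimension $3n+3$.
\end{remark}

\end{document}
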